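\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}

\title{Support theorem for L\'evy driven evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semilinear and locally monotone stochastic evolution equations with multiplicative noise given by an arbitrary L\'evy process in a Hilbert space. We prove that a skeleton with finitely many jumps describes the supports of all such equations if and only if an explicit functional of the L\'evy triplet is lower semicontinuous. This condition is automatic in finite dimension, but not in general. For a pure jump noise, its failure rules out every description by deterministic controls which do not depend on the equation. We also describe the support of every L\'evy process in a Hilbert space, and determine which noises make all non-degenerate equations irreducible.
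\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to determine when the law of a L\'evy driven stochastic evolution equation admits a support theorem, and to prove the theorem whenever it does. The model is the result of Stroock and Varadhan \cite{SV}, which identifies the support of a diffusion with the closure of a family of controlled trajectories. For jump equations in $\R^m$, Simon \cite{Simon} treated the `Type I' case of summable small jumps. He covered the remaining `Type II' case under additional assumptions, and conjectured the general answer. Kulik \cite{Kulik} proved this conjecture: the support is the closure of the paths which make finitely many admissible jumps and, between them, follow an effective drift together with an arbitrary control in the directions where the L\'evy measure is not integrable.

In infinite dimension, support theorems are available for Gaussian noise, e.g.\ \cite{Nakayama}, and for a parabolic equation with white noise and temporal Poisson jumps \cite{Fournier}. For general jump noise the work has concentrated on sufficient conditions for irreducibility and accessibility \cite{PZ,WYZZ,WYZZ2}, and the scarcity of support theorems on path space is named in \cite{WYZZ} as one of the obstacles. Even for the noise itself, the descriptions of supports known to us \cite{Brockett,Tortrat,Rajput} concern a fixed time and special classes of infinitely divisible laws.

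It turns out that the finite dimensional answer does not carry over. The effective drift need not exist as a vector, and the integrable directions need not form a closed subspace. We replace these two objects by a convex cone $\cP$ and a function $p$ on it, both read off the L\'evy triplet. Theorem \ref{t1} shows that a skeleton with finitely many jumps describes the supports of all equations exactly when $p$ is lower semicontinuous, and it identifies all convex sets of controls which can be used. It allows a Gaussian component, applies to the two-dimensional Navier--Stokes, porous medium, heat and wave equations, and contains the theorem of \cite{Kulik}. Theorem \ref{t2} shows that the condition cannot be avoided by passing to rougher controls. Theorem \ref{t3} describes the support of the noise with no condition at all, and Theorem \ref{t4} is an exact irreducibility criterion.

From \cite{Kulik} we take the idea of producing a drift by a change of the jump intensity, with the new intensity found by separation of convex sets; absolutely continuous changes of intensity were used for a related purpose in \cite{Simon2}. Here the separation argument is turned into a duality which gives both inclusions, as well as their necessity. The insertion of single jumps follows the pattern of \cite{Simon,WYZZ}, and the exterior normals in the proof of Theorem \ref{t4} go back to Bony \cite{Bony}.

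Section \ref{s2} contains the statements and examples. Theorem \ref{t1} is proved in Section \ref{s3}, except for the key lemma, which occupies Section \ref{s4}. The other theorems are proved in Section \ref{s5}, and a stability estimate in Appendix \ref{sA}.

\section{Main results}\label{s2}

\subsection{Preliminaries}
Let $U$ and $H$ be separable real Hilbert spaces, and put $U_1=\{u\in U:0<|u|\le1\}$. Let $Z$ be a L\'evy process in $U$ with triplet $(a,Q,\mu)$:
$$
Z_t=at+W_t+\int_0^t\!\int_{U_1}u\,\widetilde N(\di u,\di s)+\int_0^t\!\int_{|u|>1}u\,N(\di u,\di s).
$$
Here $W$ is a Wiener process with trace class covariance $Q$, and $N$ is an independent Poisson point measure with intensity $\mu(\di u)\di t$. We fix $\beta\in(0,2]$ with $\int_{U_1}|u|^\beta\di\mu<\infty$; the choice $\beta=2$ is always possible. We study the equation in $H$
\begin{equation}\label{SEE}
\di X_t=A(X_t)\,\di t+\sigma(X_{t-})\,\di Z_t+\int_U r(X_{t-},u)\,N(\di u,\di t),\qquad X_0=x_0,
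\end{equation}
and write $c(x,u)=\sigma(x)u+r(x,u)$. The assumptions are as follows.

\smallskip
$\mathbf H_1$. The map $\sigma:H\to\mathcal L(U,H)$ is Lipschitz. The map $r$ is Borel, and
$$
|r(x,u)-r(y,u)|\le K(u)|x-y|,\qquad |r(0,u)|\le K(u),
$$
for a finite Borel function $K$ such that $K(u)\le C|u|^\beta$ for $\mu$-a.e.\ $u\in U_1$.

\smallskip
$\mathbf H_2$. The drift is of one of the following two kinds.

(a) \emph{Semilinear}: $A=A_0+F$, where $A_0$ generates a $C_0$-semigroup of contractions $S_t$, and $F:H\to H$ is Lipschitz.

(b) \emph{Locally monotone}: $V\subset H\subset V^*$ is a Gelfand triple with $V$ separable and reflexive, and $A:V\to V^*$ is hemicontinuous. For some $q>1$, $\gamma\ge0$ and $c_0,C>0$, with $\kappa(v)=C(1+\|v\|_V^q)(1+|v|^\gamma)$,
\begin{gather*}
2\la A(v')-A(v),v'-v\ra\le\kappa(v)|v'-v|^2,\\
2\la A(v),v\ra+c_0\|v\|_V^q\le C(1+|v|^2),\qquad \|A(v)\|_{V^*}^{q/(q-1)}\le\kappa(v).
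\end{gather*}

The words `every equation' will refer to all $H,A,\sigma,r,x_0$ satisfying $\mathbf H_1,\mathbf H_2$, while the noise and $\beta$ are kept fixed. For models of type (b) see \cite{BLZ}.

We recall the facts we need about \eqref{SEE}. By $\mathbf H_1$, for $\mu$-a.e.\ $u\in U_1$,
\begin{equation}\label{cbound}
|c(x,u)-c(y,u)|^2\le C|u|^\beta|x-y|^2,\qquad |c(x,u)|^2\le C|u|^\beta(1+|x|^2),
\end{equation}
and the Lipschitz map $\sigma(\cdot)a+\int_{U_1}r(\cdot,u)\di\mu$ can be included in the drift. Therefore \eqref{SEE} has a pathwise unique c\`adl\`ag solution. In case (a) this is the mild solution \cite{SZ}, with the jumps $|u|>1$ added by interlacing. In case (b) it is the variational solution, which belongs a.s.\ to $L^q_{\rm loc}([0,\infty);V)$; see \cite[Theorem 1.2]{BLZ}. As usual, strong well-posedness entails uniqueness in law \cite{Kurtz} and the Markov property.

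Let $\di X=A(X)\di t+\di M$ and $\di X'=A(X')\di t+\di M'$ be two such solutions on one filtered space, possibly for different triplets. Then
\begin{equation}\label{E1}
\di|X'-X|^2\le k_t|X'-X|^2\di t+2\la X'_--X_-,\di(M'-M)\ra+\di[M'-M],
\end{equation}
where $k\ge0$ is a.s.\ locally integrable and depends on $X$ only. Moreover, for $v$ in a dense subspace $V_0\subset H$, and as long as $|X|\le R$,
\begin{equation}\label{E2}
\di|X-v|^2\le C_{v,R}\,\di t+2\la X_--v,\di M\ra+\di[M].
\end{equation}
In case (a), $k$ is constant and $V_0$ is the domain of $A_0$. Both bounds follow from Zangeneh's inequality \cite{Zangeneh,SZ}, applied from an arbitrary initial time: if $y_t=S_ty_0+\int_0^tS_{t-s}\di M_s$, then $|y_t|^2\le|y_0|^2+2\int_0^t\la y_-,\di M\ra+[M]_t$. In case (b), $k=\kappa(X)$ and $V_0=V$, and both follow from the It\^o formula for the squared norm \cite{GK}. For \eqref{E2} one notes that $2\la A(y),y-v\ra\le C-c_0\|y\|_V^q+C\|y\|_V^{q-1}$ when $|y|\le R$, with $C$ depending on $v$ and $R$.

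We fix $T>0$. The law of $X$ is considered on the Skorokhod space $\mathbb D([0,T],H)$ with the metric $d(f,g)=\inf_\pi\sup_t\big(|\pi_t-t|\vee|f(\pi_t)-g(t)|\big)$, where $\pi$ runs over the increasing homeomorphisms of $[0,T]$. We write $\triangle f_t=f_t-f_{t-}$, and $B(x,\eps)$ for an open ball.

\subsection{The main statements}
For $\ell\in U$, let $\lambda(\ell)\in[0,\infty]$ be the least $\lambda\ge0$ such that $\la\ell,u\ra\le\lambda|u|^\beta$ for $\mu$-a.e.\ $u\in U_1$. Define
$$
\cP=\{\ell\in U:\ Q\ell=0,\ \lambda(\ell)<\infty\},\qquad
p(\ell)=\la\ell,a\ra-\int_{U_1}\la\ell,u\ra\,\mu(\di u),\quad\ell\in\cP.
$$
The set $\cP$ is a convex cone. The positive part of the integrand is integrable, so $p$ takes values in $(-\infty,+\infty]$; it is additive and positively homogeneous. If $p(\ell)<\infty$, then $\la\ell,Z\ra$ has bounded variation and $p(\ell)$ is its drift. Our condition on the noise is
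\begin{equation}\label{C}\tag{C}
p\text{ is lower semicontinuous on $\cP$ in the norm of $U$.}
\end{equation}

Next we define the skeleton. For $x\in H$ and $h\in U$, let $Y^{x,h}$ solve
\begin{equation}\label{Y}
\di Y_t=\big(A(Y_t)+\sigma(Y_t)h\big)\di t+\sigma(Y_t)\,\di W_t,\qquad Y_0=x,
\end{equation}
and let $\Gamma(x,h)$ be the support of its law in $C([0,T],H)$. For a pure jump noise, \eqref{Y} is deterministic and $\Gamma(x,h)$ is a single path. If $Q\ne0$, describing $\Gamma(x,h)$ is the subject of the Gaussian support theorems \cite{SV,Nakayama}, which require smoother coefficients.

Let $J(x,\cdot)$ be the image of $\mu$ under $u\mapsto x+c(x,u)$. As in \cite{Kulik}, a jump from $x$ to $y$ is \emph{admissible} if $y\in\supp J(x,\cdot)$. For $D\subset U$, let $\bS_D$ be the set of c\`adl\`ag paths $\phi$, starting at $x_0$ and continuous at $T$, for which there are $0=t_0<\dots<t_n=T$ and $h_0,\dots,h_{n-1}\in D$ such that
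\begin{itemize}
\item on $[t_j,t_{j+1})$ we have $\phi_t=\psi^j_{t-t_j}$ for some $\psi^j\in\Gamma(\phi_{t_j},h_j)$;
\item at each $t_j$, $0<j<n$, the path is continuous or makes an admissible jump.
\end{itemize}
Finally, put
$$
s_D(\ell)=\sup_{h\in D}\la\ell,h\ra,\qquad D_*=\{h\in U:\ \la\ell,h\ra\le p(\ell)\text{ for all }\ell\in\cP\}.
$$

\begin{theorem}\label{t1}
Let $D\subset U$ be non-empty and convex.
\begin{enumerate}
\item[(i)] $\overline{\bS_D}\subset\supp\Law(X)$ for every equation if and only if $s_D\le p$ on $\cP$.
\item[(ii)] $\supp\Law(X)\subset\overline{\bS_D}$ for every equation if and only if $s_D\ge p$ on $\cP$.
\item[(iii)] A set $D$ with both properties exists if and only if \eqref{C} holds. In this case, for every equation,
$$
\supp\Law(X)=\overline{\bS_{D_*}}.
$$
\end{enumerate}
\end{theorem}

When \eqref{C} fails, one might try controls with infinitely many jumps or of unbounded variation. Call a c\`adl\`ag path $z:[0,T]\to U$ with $z_0=0$ a \emph{universal control} if, for all semilinear data with $r=0$, the equation
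$$
\phi_t=S_tx_0+\int_0^tS_{t-s}F(\phi_s)\,\di s+\int_0^tS_{t-s}\sigma(\phi_{s-})\,\di z_s
$$
has a c\`adl\`ag solution. The last integral is understood as the limit of the left-point Riemann sums over the dyadic partitions of $[0,t]$.

\begin{theorem}\label{t2}
Let $Q=0$ and $\beta=2$. Then \eqref{C} holds if and only if there is a family $\mathcal K$ of universal controls such that, for every semilinear equation with $r=0$, the set $\supp\Law(X)$ is the closure of the solutions driven by the controls from $\mathcal K$.
\end{theorem}

For the noise itself, infinitely many jumps do repair the description. Take $\beta=2$ and put $\cP_0=\{\ell\in\cP:p(\ell)<\infty\}$. Let $\mathbf C$ be the set of c\`adl\`ag paths $z$ in $U$, starting at $0$ and continuous at $T$, whose non-zero jumps belong to $\supp\mu$ and are square summable, and which satisfy
\begin{equation}\label{weak}
\la\ell,z_t-z_s\ra\le(t-s)p(\ell)+\sum_{s<v\le t}\la\ell,\triangle z_v\ra,\qquad s<t,\quad\ell\in\cP_0.
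\end{equation}
The sum is well defined in $[-\infty,\infty)$, because $\la\ell,u\ra\le\lambda(\ell)|u|^2$ for all $u\in\supp\mu$ with $|u|<1$.

\begin{theorem}\label{t3}
For every L\'evy process in $U$ we have $\supp\Law(Z)=\overline{\mathbf C}$. The support of $Z_T$ is the closure of the set of those $y\in U$ for which there is a finite or square summable sequence $u_j\in\supp\mu$ with
$$
\la\ell,y\ra\le Tp(\ell)+\sum_j\la\ell,u_j\ra\quad\text{for all }\ell\in\cP_0.
$$
\end{theorem}

Two limitations should be stated. If \eqref{C} fails, we do not describe the support of a general equation \eqref{SEE}; for a pure jump noise, Theorem \ref{t2} shows that the controls would have to depend on the equation. Also, our framework does not include noise which is only cylindrical, or coefficients $\sigma$ depending on the gradient of the solution.

\subsection{Discussion: applications and examples}
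The main use of support theorems in ergodic theory is to prove \emph{irreducibility}, meaning that $\supp\Law(X_t)=H$ for all $t>0$ and $x_0\in H$. Call an equation \emph{non-degenerate} if $\sigma(x)$ has dense range for each $x$.

\begin{theorem}\label{t4}
For an arbitrary L\'evy process $Z$ the following are equivalent.
\begin{enumerate}
\item[(a)] $p(\ell)=+\infty$ for every $\ell\in\cP\setminus\{0\}$.
\item[(b)] For every non-degenerate equation, $\supp\Law(X)$ contains all continuous paths starting at $x_0$.
\item[(c)] Every non-degenerate equation is irreducible.
\end{enumerate}
\end{theorem}

The `cone condition' and the `strong Type II' condition of \cite{Kulik} are two special cases of (a). The criterion of \cite{WYZZ} asks that finitely many jumps lead from any point close to any other. It applies to some compound Poisson noises, for which (a) fails. On the other hand, it excludes additive noises with one-sided jumps, which are allowed in (a).

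\begin{example}[Finite dimensional noise]\label{ex1}
Let $\dim U<\infty$. Let $L$ be the space of $\ell$ with $\int_{U_1}|\la\ell,u\ra|\di\mu<\infty$, and let $u_L$ be the projection of $u$ onto $L$. Take $D=a-\int_{U_1}u_L\di\mu+L^\perp$. Then $s_D=p$ on $\cP\cap L$, and both functions are infinite on $\cP\setminus L$. So \eqref{C} holds. For $H=\R^m$, $a=0$, $Q=0$ and $A=b-\int_{U_1}r(\cdot,u)\di\mu$, Theorem \ref{t1} becomes the theorem of \cite{Kulik}.
\end{example}

\begin{example}[Classical noises]
If $\mu$ is symmetric, then $p(\ell)=\la\ell,a\ra$ and $D=\{a\}$ can be used. If $\int_{U_1}|u|\di\mu<\infty$, take $D=\{a-\int_{U_1}u\,\di\mu\}$; this includes the case $\beta\le1$. If $Q$ is injective, then $\cP=\{0\}$.

Suppose that $\beta>1$ and $\supp\mu$ is star-shaped about the origin, as it is for stable and tempered stable processes. Replacing $u$ by $su$ and letting $s\to0$, we see that $\la\ell,u\ra\le0$ on $\supp\mu$ for each $\ell\in\cP$. Hence \eqref{C} follows from the Fatou lemma. For a stable process of index $\alpha\in[1,2)$, we have $p(\ell)=\infty$ unless $\ell\perp\supp\mu$, so $D=a+\overline{\mathrm{span}}\,\supp\mu$ can be used. Such a noise satisfies condition (a) of Theorem \ref{t4} as soon as its jumps span a dense subspace, however asymmetric it is.
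\end{example}

\begin{example}[Independent coordinates]
Let $Z=\sum_nZ^ne_n$, with an orthonormal basis $(e_n)$ and independent $Z^n$. Let $p_n$ and $I_n\subset\R$ be the function $p$ and the set $D_*$ of $Z^n$. Then
$$
\eqref{C}\text{ holds}\quad\Longleftrightarrow\quad\sum_n\mathrm{dist}(0,I_n)^2<\infty.
$$
Indeed, the coordinates of any $h\in D_*$ satisfy $h_n\in I_n$, which proves necessity. Conversely, if the series converges, then $D=\{h\in U:h_n\in I_n\text{ for all }n\}$ is non-empty. Changing finitely many coordinates of one of its points and using Example \ref{ex1}, we get $s_D(\ell)=\sum_ns_{I_n}(\ell_n)=\sum_np_n(\ell_n)=p(\ell)$ on $\cP$.

Let $\beta=2$. Then $I_n=\R$ unless $Z^n$ has bounded variation. In the latter case $I_n$ consists of the drift of $Z^n$, together with the half-line on each side on which $Z^n$ has arbitrarily small jumps. For compensated subordinators with infinitely many jumps and drift $-1$, we get $I_n=[-1,\infty)$. Here \eqref{C} holds, although the effective drift $-\sum e_n$ is not in $U$. On the other hand, let
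\begin{equation}\label{saw}
Z'_t=\sum_{n\ge1}n^{-2}(N^n_t-n^2t)\,e_n,
\end{equation}
where the $N^n$ are independent Poisson processes with rates $n^2$. Then $I_n=\{-1\}$, the set $D_*$ is empty, and \eqref{C} fails.
\end{example}

\begin{example}[A non-empty skeleton which is too small]
Add a basis vector $e_0$ and put $w_m=e_0+\dots+e_m$. Let $Z$ be the sum of \eqref{saw} and an independent compound Poisson process with jumps $sw_m/|w_m|$, where $s$ is uniform on $(0,1)$ and $m\ge1$ is geometric. Take $\beta=2$. Each $\ell\in\cP$ satisfies $\la\ell,w_m\ra\le0$ for all $m$. Hence $p(\ell)=-\sum_{n\ge1}\ell_n\ge\ell_0$, that is, $e_0\in D_*$.

The vectors $\ell^k=-e_0+k^{-1}(e_1+\dots+e_k)$ belong to $\cP$ and converge to $-e_0$. However, $p(\ell^k)=-1$ and $p(-e_0)=0$. So \eqref{C} fails, and $h_0\ge1$ for all $h\in D_*$. For $X=Z$, all paths in $\bS_{D_*}$ satisfy $\la\phi_t,e_0\ra\ge t$, whereas $\la Z,e_0\ra$ vanishes on $[0,T]$ with positive probability.
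\end{example}

\section{Proof of Theorem \ref{t1}}\label{s3}

By an \emph{intensity} we mean a bounded Borel function $\rho\ge0$ on $U$. Take a Poisson point measure on $U\times(0,\infty)\times[0,\infty)$ with mean $\mu(\di u)\di v\,\di t$, independent of $W$. Let $N^\rho$ consist of the points $(u,t)$ of those atoms for which $v\le\rho(u)$. Denote by $X^{x,g,\rho}$ the solution of \eqref{SEE} which starts at $x$ and is driven by $W$ and $N^\rho$, with the triplet $(g,Q,\rho\mu)$. Thus $X^x:=X^{x,a,1}$ is the original solution, and $X^{x,h,0}=Y^{x,h}$.

\begin{lemma}\label{stab}
Let $x_n\to x$ and $g_n\to g$. Let the intensities $\rho_n$ coincide with $\rho$ for $|u|>1$, and let $\int_{U_1}|u|^\beta|\rho_n-\rho|\di\mu\to0$. Then $\sup_{t\le T}|X_t^{x_n,g_n,\rho_n}-X_t^{x,g,\rho}|\to0$ in probability.
\end{lemma}

The proof is in Appendix \ref{sA}. The lemma shows that all these processes are Feller, and hence strong Markov. Together with right continuity it gives the following: for $y\in H$ and $\eps>0$ there are a neighbourhood $O$ of $y$ and $\delta_0>0$ such that
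\begin{equation}\label{stay}
\Pp\Big(\sup_{t\le\delta_0}|X_t^{y',g,\rho}-y|<\eps\Big)\ge\frac12,\qquad y'\in O.
\end{equation}

\begin{lemma}\label{ac}
Let the intensity $\rho$ be equal to $1$ near the origin, let $k\in Q^{1/2}U$, and put $g=a+k+\int_{U_1}u(\rho-1)\di\mu$. Then $\Law(X^{x,g,\rho})\ll\Law(X^x)$ on $[0,T]$.
\end{lemma}

\begin{proof}
The set $\{\rho\ne1\}$ has finite measure $\mu$. Multiply $\Pp$ by the density
$$
e^{-T\int(\rho-1)\di\mu}\prod_{t\le T,\ \triangle Z_t\ne0}\rho(\triangle Z_t),
$$
in which only finitely many factors differ from $1$, and by the Cameron--Martin density of the shift $t\mapsto kt$ of $W$. Under the new measure $Z$ has the triplet $(g,Q,\rho\mu)$. Stochastic integrals are preserved by an absolutely continuous change of measure, so $X^x$ still solves \eqref{SEE}. It remains to use uniqueness in law.
\end{proof}

The next statement converts the inequalities in Theorem \ref{t1} into changes of intensity. It is proved in Section \ref{s4}.

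\begin{lemma}[The Key Lemma]\label{key}
Let $\eps>0$.

{\rm(i)} Suppose that $h\in U$, $e\ge0$ and $\la\ell,h\ra\le p(\ell)+e\lambda(\ell)$ for all $\ell\in\cP$. Then there are $k\in Q^{1/2}U$ and an intensity $\rho$, equal to $1$ near the origin and to $0$ for $|u|>1$, such that
$$
\int_{U_1}|u|^\beta\rho\,\di\mu\le e+\eps,\qquad\Big|a+k+\int_{U_1}u(\rho-1)\di\mu-h\Big|<\eps.
$$

{\rm(ii)} Suppose that $D$ is non-empty and convex, and $s_D\ge p$ on $\cP$. Then there are $h\in D$, $k\in Q^{1/2}U$ and an intensity $\theta$, equal to $0$ near the origin and to $1$ for $|u|>1$, such that
$$
\int_{U_1}|u|^\beta|\theta-1|\di\mu\le\eps,\qquad\Big|h+k+\int_{U_1}u\,\theta\,\di\mu-a\Big|<\eps.
$$
\end{lemma}

\subsection{The support is contained in $\overline{\bS_D}$}\label{upper}
Let $s_D\ge p$ on $\cP$. Take $h,k,\theta$ from Lemma \ref{key}(ii), and put $g=h+k+\int_{U_1}u\,\theta\,\di\mu$. By Lemma \ref{stab}, $X^{x_0,g,\theta}\to X$ uniformly in probability as $\eps\to0$. It is therefore enough to show that $X^{x_0,g,\theta}\in\overline{\bS_D}$ a.s. By Lemma \ref{ac}, applied to the triplet $(g-k,Q,\theta\mu)$, we may replace this process by $X'=X^{x_0,g-k,\theta}$.

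The measure $\theta\mu$ is finite, and
$$
\di X'_t=\big(A(X'_t)+\sigma(X'_t)h\big)\di t+\sigma(X'_t)\di W_t+\int_Uc(X'_{t-},u)N^\theta(\di u,\di t).
$$
Let $(\xi_j,\tau_j)$, $j\ge1$, be the atoms of $N^\theta$ in the order of time, and let $\tau_0=0$. On $[\tau_j,\tau_{j+1})$ the process $X'$ coincides with the solution of \eqref{Y} started from $X'_{\tau_j}$ at time $\tau_j$. Given the past up to $\tau_j$, this solution has the law of $Y^{x,h}$ with $x=X'_{\tau_j}$. So it belongs a.s.\ to $\Gamma(X'_{\tau_j},h)$. The mark $\xi_j$ is independent of $X'_{\tau_j-}$ and its law is absolutely continuous with respect to $\mu$, so the jump at $\tau_j$ is a.s.\ admissible. Since a.s.\ no $\tau_j$ equals $T$, we get $X'\in\bS_D$ a.s.

\subsection{The skeleton is contained in the support}\label{lower}
Let $s_D\le p$ on $\cP$. We treat the two kinds of pieces separately, and then join them.

\smallskip
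\emph{Claim A. Let $h\in D$, $\psi\in\Gamma(x,h)$ and $\eps>0$. There is a neighbourhood $O$ of $x$ such that $\Pp(\sup_{t\le T}|X^{x'}_t-\psi_t|<\eps)>0$ for all $x'\in O$.}

Lemma \ref{key}(i) with $e=0$ gives $g_n\to h$ and $\rho_n$ as in Lemma \ref{ac}, with $\int|u|^\beta\rho_n\di\mu\to0$. By Lemma \ref{stab}, $X^{x,g_n,\rho_n}\to Y^{x,h}$ uniformly in probability. Hence, for large $n$, the process $X^{x,g_n,\rho_n}$ is uniformly within $\eps$ of $\psi$ with positive probability. By Lemma \ref{ac} the same is true for $X^x$. Another application of Lemma \ref{stab} extends this to a neighbourhood of $x$.

\smallskip
\emph{Claim B. Let $y\in\supp J(x,\cdot)$ and $\eps>0$. There are a neighbourhood $O$ of $x$ and $\delta_0>0$ with the following property. For $x'\in O$ and $0<\delta\le\delta_0$, with positive probability there is $\tau\in(0,\delta)$ such that $X^{x'}$ lies in $B(x,\eps)$ on $[0,\tau)$ and in $B(y,\eps)$ on $[\tau,\delta]$.}

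Choose a neighbourhood $O'$ of $y$ and $\delta_0$ as in \eqref{stay} for the original equation. By admissibility, there is $\eta\in(0,1)$ such that
$$
\mu\{u:\ |u|>\eta,\ x''+c(x'',u)\in O'\}>0
$$
for $x''=x$. By the Fatou lemma this persists for all $x''\in B(x,\eps')$, with some $\eps'<\eps$. Let $\widehat X$ be the solution from $x'$ with the jumps $|u|>\eta$ deleted; it corresponds to $\rho=1_{|u|\le\eta}$ and $g=a-\int_{\eta<|u|\le1}u\,\di\mu$. By \eqref{stay} we can choose $O$ and decrease $\delta_0$ so that, for $x'\in O$, it stays in $B(x,\eps')$ up to time $\delta_0$ with probability at least $1/2$.

The first deleted atom $(\xi,\tau)$ is independent of $\widehat X$. We have $X^{x'}=\widehat X$ on $[0,\tau)$, and $X^{x'}_\tau=\widehat X_{\tau-}+c(\widehat X_{\tau-},\xi)$. So with positive probability $\tau<\delta$, the path lies in $B(x,\eps)$ before $\tau$, and $X^{x'}_\tau\in O'$. The strong Markov property at $\tau$ proves the claim.

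\smallskip
Now fix $\phi\in\bS_D$ and $\eps>0$. Split $[0,T]$ into intervals $[t_j,t_{j+1}-\delta_{j+1}]$, on which Claim A will be used, and windows $[t_j-\delta_j,t_j]$, on which Claim B will be used. Here $\delta_j=0$ if $\phi$ does not jump at $t_j$. The choices are made backwards from $T$. On each interval or window we use an accuracy, at most $\eps$, which forces the terminal value into the neighbourhood already chosen for the next one. Once Claim B has supplied $O$ and $\delta_0$ for the jump at $t_j$, we take $\delta_j<\min(\delta_0,\eps)$ so small that:
\begin{itemize}
\item $\phi_{t_j-\delta_j}\in O$, and $2\delta_j$ is less than all gaps of the partition;
\item $\phi$ oscillates by less than $\eps$ on $[t_j-\delta_j,t_j)$ and on $[t_j,t_j+\delta_j]$.
\end{itemize}
By the Markov property, all the resulting events occur together with positive probability. On their intersection, let $\pi$ be the piecewise linear time change which sends each jump time $t_j$ to the time given by Claim B in its window, and is the identity outside the intervals $[t_j-\delta_j,t_j+\delta_j]$. Then $|\pi_t-t|\le\eps$ and $|X_{\pi_t}-\phi_t|\le2\eps$ for all $t$. Hence $\phi\in\supp\Law(X)$.

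\subsection{Necessity}\label{nec}
For $\zeta\in(0,1)$ put $a_\zeta=a-\int_{\zeta<|u|\le1}u\,\di\mu$. Then
\begin{equation}\label{azeta}
\la\ell,a_\zeta\ra\to p(\ell),\qquad\zeta\to0,\quad\ell\in\cP.
\end{equation}

\begin{lemma}\label{scalar}
Let $\ell\in\cP$. Let $f$ be a Borel function on $U$ such that $f\le0$ $\mu$-a.e., and $|f(u)-\la\ell,u\ra|\le C|u|^\beta$ $\mu$-a.e.\ on $U_1$. Put
$$
\xi_t=\la\ell,Z_t\ra+\int_0^t\!\int_U\big(f(u)-\la\ell,u\ra\big)N(\di u,\di s).
$$
Then $\xi$ has no positive jumps, and $\operatorname{ess\,sup}\xi_T=Tp(\ell)$. If $p(\ell)<\infty$, then $\xi_t-tp(\ell)$ is a.s.\ non-increasing.
\end{lemma}

\begin{proof}
Since $\la\ell,W\ra=0$, we have
$$
\xi_t=t\la\ell,a_\zeta\ra+\sum_{s\le t,\ |\triangle Z_s|>\zeta}f(\triangle Z_s)+R^\zeta_t.
$$
The remainder $R^\zeta$ is independent of the jumps larger than $\zeta$, and tends to $0$ uniformly in probability as $\zeta\to0$. The sum is non-increasing in $t$, and it is empty on $[0,T]$ with positive probability. All the assertions now follow from \eqref{azeta}.
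\end{proof}

For $\ell\in\cP$, consider the equation with
\begin{equation}\label{test}
H=\R,\quad A=0,\quad\sigma(x)u=\la\ell,u\ra,\quad r(x,u)=-\la\ell,u\ra^+,\quad x_0=0.
\end{equation}
By Lemma \ref{scalar}, the supremum of $\phi_T$ over $\phi\in\supp\Law(X)$ is $Tp(\ell)$. The paths in $\bS_D$ have slopes $\la\ell,h\ra$, $h\in D$, and non-positive jumps. So the supremum of $\phi_T$ over $\bS_D$ is $Ts_D(\ell)$. As $\phi\mapsto\phi_T$ is continuous, this proves necessity in (i) and (ii).

It remains to prove (iii). A support function is lower semicontinuous, so \eqref{C} is necessary. Conversely, assume \eqref{C}. Extend $p$ by $+\infty$ outside $\cP$, and let $\bar p$ be the lower semicontinuous envelope of the extension. It is convex and positively homogeneous, and by \eqref{C} it coincides with $p$ on $\cP$. In particular $\bar p(0)=0$, so $\bar p$ never equals $-\infty$. By the Hahn--Banach theorem, $\bar p$ is the supremum of its continuous linear minorants, and these are exactly the elements of $D_*$. Thus $s_{D_*}=p$ on $\cP$. \qed

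\section{Proof of the Key Lemma}\label{s4}

For $b>0$, let $C_b$ be the convex set of all vectors
$$
k+\int_{U_1}u\,\chi\,\di\mu,
$$
where $k\in Q^{1/2}U$, and $\chi$ is an intensity which vanishes near the origin and for $|u|>1$, and satisfies $\int_{U_1}|u|^\beta\chi\,\di\mu\le b$. We claim that
\begin{equation}\label{Cb}
s_{C_b}(\ell)\ge b\lambda(\ell)\quad\text{for all }\ell,\qquad s_{C_b}(\ell)=\infty\quad\text{for }\ell\notin\cP.
\end{equation}
If $Q\ell\ne0$, take for $k$ large multiples of $Q\ell$. If $0\le\lambda'<\lambda(\ell)$, then for some $\zeta>0$ the set
$$
E=\{u:\ \zeta<|u|\le1,\ \la\ell,u\ra>\lambda'|u|^\beta\}
$$
has positive finite measure. The choice $k=0$, $\chi=b1_E/\int_E|u|^\beta\di\mu$ then shows that $s_{C_b}(\ell)\ge b\lambda'$. Since also $0\in C_b$, we obtain \eqref{Cb}.

Choose $\eta\in(0,1)$ with $\int_{|u|\le\eta}|u|^\beta\di\mu<\eps/2$, and let $G$ be the convex hull of $\{a_\zeta:0<\zeta\le\eta\}$. Each point of $G$ has the form $a-\int_{U_1}u\,\vartheta\,\di\mu$, where $0\le\vartheta\le1$, $\vartheta=0$ near the origin, and $\vartheta=1$ for $|u|>\eta$. Recall that a point $h$ lies in the closure of a non-empty convex set $E$ if and only if $\la\ell,h\ra\le s_E(\ell)$ for all $\ell$. Recall also that support functions add when the sets are added.

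\smallskip
(i) Take $b=e+\eps/2$. By \eqref{azeta} and \eqref{Cb}, the support function of $G+C_b$ is at least $p+e\lambda$ on $\cP$, and is infinite elsewhere. Hence $h\in\overline{G+C_b}$. That is, $h$ is within $\eps$ of a vector $a+k+\int_{U_1}u(\chi-\vartheta)\di\mu$. The function $\rho=1-\vartheta+\chi$ has the required properties.

\smallskip
(ii) Take $b=\eps/2$. The support function of $D+C_b-G$ is infinite outside $\cP$. At $\ell\in\cP$ it is at least $s_D(\ell)-\la\ell,a_\zeta\ra$, for each $\zeta\le\eta$. If $p(\ell)=\infty$, this is infinite by assumption. Otherwise it tends to $s_D(\ell)-p(\ell)\ge0$ as $\zeta\to0$. Hence $0\in\overline{D+C_b-G}$. That is, some vector $h+k+\int_{U_1}u(\chi+\vartheta)\di\mu$ with $h\in D$ is within $\eps$ of $a$. The function $\theta=\vartheta+\chi$ has the required properties. \qed

\section{Proofs of Theorems \ref{t2}--\ref{t4}}\label{s5}

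\subsection{Proof of Theorem \ref{t2}}
Assume \eqref{C}. Let $\mathcal K$ consist of the piecewise linear paths with slopes in $D_*$ and with finitely many jumps, which occur in $(0,T)$ and belong to $\supp\mu$. These controls are universal. Since $c(x,\cdot)$ is continuous, the corresponding solutions lie in $\bS_{D_*}$. The processes $X'$ of Section \ref{upper} are a.s.\ solutions of this kind. Hence $\mathcal K$ has the required property.

For the converse, we first show that \emph{a universal control $z$ has bounded variation}. Let $f\in C([0,T],U)$ and $M=1+2\sup|f|$. Choose a strictly decreasing sequence $\delta_k\to0$, $k\ge0$, with $\delta_0>T$, such that $|f_t-f_s|\le M2^{-k}$ whenever $|t-s|<\delta_k$. Let $S_t$ be the shift group on $H_0=\bigoplus_{k\ge0}L^2(\R)$, and put
$$
x=\big(2^{-k}\delta_k^{-1/2}1_{[0,\delta_k]}\big)_{k\ge0}\in H_0.
$$
If $\delta_{k+1}\le|t-s|<\delta_k$, the component with index $k+1$ shows that $|S_tx-S_sx|\ge2^{-k-1}$. Hence $|f_t-f_s|\le2M|S_tx-S_sx|$ on $[0,T]$. By Kirszbraun's extension theorem, there is a Lipschitz map $g:H_0\to U$ with $g(S_tx)=f_t$.

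Consider the equation in $H_0\oplus\R$ with the semigroup $S_t\oplus I$, $F=0$, $x_0=(x,0)$ and $\sigma(y,y')u=(0,\la g(y),u\ra)$. Its solvability means, in particular, that the dyadic sums $\sum_i\la f_{s_i},z_{s_{i+1}}-z_{s_i}\ra$ over $[0,T]$ converge. As functionals of $f$, these sums have the norms $\sum_i|z_{s_{i+1}}-z_{s_i}|$. Since $f$ is arbitrary, the norms are bounded by the Banach--Steinhaus theorem. By right continuity, $z$ has bounded variation. In particular, all integrals against $z$ are Stieltjes integrals.

Now let $\mathcal K$ be as in the theorem. Fix $\ell\in\cP$, put $\lambda=\max(\lambda(\ell),|\ell|)$, and consider the equation in $U\oplus\R$
$$
\di X^1=\di Z,\qquad\di X^2=\la\ell+2\lambda X^1_-,\di Z\ra,\qquad X_0=0.
$$
By the It\^o formula,
$$
\xi_t:=X_t^2-\lambda|X_t^1|^2=\la\ell,Z_t\ra-\lambda\sum_{s\le t}|\triangle Z_s|^2,
$$
and Lemma \ref{scalar} applies with $f(u)=\la\ell,u\ra-\lambda|u|^2$. For $z\in\mathcal K$, the same continuous function of the controlled solution is $\xi^z_t=\la\ell,z_t\ra-\lambda\sum_{s\le t}|\triangle z_s|^2$. So the paths $\xi^z$ form a dense subset of $\supp\Law(\xi)$.

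The pathwise properties in Lemma \ref{scalar} define closed subsets of the Skorokhod space. Thus $\xi^z$ has no positive jumps, and $\xi^z_t-tp(\ell)$ is non-increasing if $p(\ell)<\infty$. The continuous part of $\xi^z$ is $\la\ell,z^c\ra$, where $z^c$ is the continuous part of $z$. Therefore
$$
\xi^z_T\le\la\ell,z^c_T\ra\le Tp(\ell).
$$
This holds for all $\ell\in\cP$, so $z^c_T/T\in D_*$, and $\xi^z_T\le Ts_{D_*}(\ell)$. By density, $Tp(\ell)=\operatorname{ess\,sup}\xi_T\le Ts_{D_*}(\ell)$. Hence $p=s_{D_*}$ on $\cP$, which gives \eqref{C}. \qed

\subsection{Proof of Theorem \ref{t3}}
For a fixed $\ell\in\cP_0$, the process $Z$ a.s.\ satisfies \eqref{weak} with equality. For each integer $m$, choose a countable dense subset of the graph of $p$ over $\{\ell\in\cP_0:\lambda(\ell)\le m\}$. Almost surely, \eqref{weak} holds for all the chosen $\ell$. For these $\ell$, the terms with $|\triangle Z_v|<1$ are bounded above by $m|\triangle Z_v|^2$, which is summable. So the reverse Fatou lemma extends \eqref{weak} to all $\ell\in\cP_0$ simultaneously. Hence $Z\in\mathbf C$ a.s. This proves that both supports are contained in the stated sets.

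Conversely, let $z\in\mathbf C$ and $\eps\in(0,1)$. Choose $\eta\in(0,\eps)$ so that the jumps of $z$ of size at most $\eta$ have sum of squares less than $\eps^2$. Write $z=z'+z''$, where the step function $z''$ collects the jumps larger than $\eta$. For a fine enough partition into intervals $I=(s,t]$, the piecewise linear interpolation $\bar z$ of $z'$ satisfies $\sup|z'-\bar z|\le2\eps$. By \eqref{weak}, its slope $h_I$ on $I$ satisfies
$$
\la\ell,h_I\ra\le p(\ell)+e_I\lambda(\ell),\quad\ell\in\cP,\qquad\text{where }e_I=|I|^{-1}\sum_{v\in I}|\triangle z'_v|^2.
$$
Apply Lemma \ref{key}(i) on each $I$ with accuracy $\eps^2/T$. We obtain intensities $\rho_I$ and vectors $g_I=a+k_I+\int_{U_1}u(\rho_I-1)\di\mu$.

Let $Z'$ have independent increments and the triplet $(g_I,Q,\rho_I\mu)$ on $I$. It is the sum of three terms: a deterministic path within $\eps^2$ of $\bar z$, the process $W$, and an independent martingale $M$ with $\E|M_T|^2\le2\eps^2$. Doob's inequality gives $\Pp(\sup|M|<2\eps)\ge1/2$. A centred Gaussian measure charges every ball about the origin, so $\Pp(\sup|W|<\eps)>0$. Hence $\Pp(\sup|Z'-\bar z|<4\eps)>0$.

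Let $Z''$ be an independent compound Poisson process with L\'evy measure $1_{|u|>\eta}\mu$. Then $z''$ belongs to the support of its law. Since $\bar z$ is continuous, $d(\bar z+Z'',\bar z+z'')<\eps$ with positive probability. Altogether, $d(Z'+Z'',z)<7\eps$ with positive probability. On each $I$, Lemma \ref{ac} applies to $Z'+Z''$ with $\rho=\rho_I+1_{|u|>\eta}$. So $\Law(Z'+Z'')\ll\Law(Z)$, and $z\in\supp\Law(Z)$.

For $y$ and $(u_j)$ as in the second assertion, the same argument applies to the terminal value. Use the single interval $I=(0,T]$, with
$$
h_I=T^{-1}\Big(y-\sum_{|u_j|>\eta}u_j\Big),\qquad e_I=T^{-1}\sum_{|u_j|\le\eta}|u_j|^2.
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t4}}
Clearly (b) implies (c), since $T$ is arbitrary. If (a) fails for some $\ell$, then the equation \eqref{test} is non-degenerate and $X_t\le tp(\ell)<\infty$, so (c) fails. It remains to deduce (b) from (a). Under (a), the set $D=U$ satisfies $s_D\le p$ on $\cP$, so Claim A holds for every $h\in U$.

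Fix an open ball $O\subset H$ and $x\in O$. Let $\Omega_t$ be the event that $X^x$ keeps a positive distance from $H\setminus O$ on $[0,t]$. Let $E_t$ be the support of the measure $\Pp(X^x_t\in\cdot\,,\Omega_t)$. We claim that, for $t>0$,
\begin{equation}\label{fill}
\Pp(\Omega_t)>0\quad\Longrightarrow\quad O\subset E_t.
\end{equation}

Suppose not. As $O$ is connected, it contains a boundary point of $E_t$. The points of a Hilbert space which have a nearest point in a given non-empty closed set are dense \cite{Edelstein}. So there is $y\notin E_t$ with a nearest point $z\in E_t$ which lies in $O$. Since $\sigma(z)$ has dense range, we can choose $h\in U$ and $\eps>0$ such that $B(z,3\eps)\subset O$ and
$$
\la y'-y,\sigma(y')h\ra\le-1,\qquad y'\in B(z,\eps).
$$
Put $m=\sup_{B(z,\eps)}|\sigma(\cdot)h|$ and $s=\eps/(4m)$. The process $X^x$ is a.s.\ continuous at $t$, and $\Omega_t\subset\Omega_{t-\delta}$. Hence there are $z_\delta\in E_{t-\delta}$ with $z_\delta\to z$ as $\delta\to0$.

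Let $Y=Y^{z_\delta,sh/\delta}$, and let $\tau$ be its exit time from $B(z,\eps)$. By \eqref{E2}, for each $v\in V_0$,
\begin{equation}\label{fast}
|Y_{t'\wedge\tau}-v|^2\le|z-v|^2+\frac{2s}{\delta}\int_0^{t'\wedge\tau}\la Y_w-v,\sigma(Y_w)h\ra\,\di w+o(1),\qquad t'\le\delta.
\end{equation}
Here $o(1)$ does not depend on $t'$ and tends to $0$ in probability as $\delta\to0$. The other terms are locally Lipschitz in $v$, uniformly in $\delta$. So \eqref{fast} extends to every $v\in H$.

For $v=z$ the right-hand side is at most $\eps^2/2+o(1)$, whence $\Pp(\tau>\delta)\to1$. For $v=y$ we then get $|Y_\delta-y|^2\le|z-y|^2-2s+o(1)$ on $\{\tau>\delta\}$. Thus, for small $\delta$, some path in $\Gamma(z_\delta,sh/\delta)$ stays in $B(z,\eps)$ up to time $\delta$, and at that time is closer to $y$ than $z$ is. Claim A and the Markov property at $t-\delta$ give
$$
\Pp\big(\Omega_t,\ |X^x_t-y|<|z-y|\big)>0.
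$$
This contradicts the choice of $z$, and proves \eqref{fill}.

We have $\Pp(\Omega_t)>0$ for small $t$. By \eqref{fill} and by \eqref{stay} at the centre of $O$, the inequality $\Pp(\Omega_t)>0$ implies $\Pp(\Omega_{t+\delta_0})>0$, with $\delta_0$ independent of $t$. So $O\subset E_t$ for all $t>0$.

Finally, let $\psi$ be continuous with $\psi_0=x_0$, and let $\eps>0$. Take a partition on whose closed intervals $\psi$ oscillates by less than $\eps$. Starting at any point of $B(\psi_{t_j},\eps)$, with positive probability the process stays in this ball for the time $t_{j+1}-t_j$ and ends in $B(\psi_{t_{j+1}},\eps)$. By the Markov property, $\Pp(\sup_t|X_t-\psi_t|\le2\eps)>0$. \qed

\appendix
\section{Proof of Lemma \ref{stab}}\label{sA}

Write $X^n=X^{x_n,g_n,\rho_n}$, $X=X^{x,g,\rho}$ and $\Theta=X^n-X$. At an atom $(u,v,t)$ of the Poisson measure, the jump of $\Theta$ is
$$
j_t(u,v)=\big(c(X^n_{t-},u)-c(X_{t-},u)\big)1_{v\le\rho_n(u)}+c(X_{t-},u)\big(1_{v\le\rho_n(u)}-1_{v\le\rho(u)}\big).
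$$
The atoms with $|u|>1$ are the same for both processes, and are finite in number on $[0,T]$. Between them, the last two terms of \eqref{E1} are the differential of a local martingale plus $b_t\,\di t$, where
\begin{align*}
b={}&2\la\Theta,\sigma(X^n)g_n-\sigma(X)g\ra+2\int_{U_1}\la\Theta,r(X^n,u)\rho_n-r(X,u)\rho\ra\,\di\mu\\
&+\big\|(\sigma(X^n)-\sigma(X))Q^{1/2}\big\|_{\rm HS}^2+\int_{U_1}\int_0^\infty|j(u,v)|^2\,\di v\,\di\mu.
\end{align*}
Put $e_n=\int_{U_1}|u|^\beta|\rho_n-\rho|\di\mu$. The numbers $|g_n|$ and $\int_{U_1}|u|^\beta\rho_n\di\mu$ are bounded. So $\mathbf H_1$ and \eqref{cbound} give
$$
b\le C|\Theta|^2+\eps_n(1+|X|^2),\qquad\eps_n=C\big(|g_n-g|^2+e_n^2+e_n\big)\to0,
$$
with $C$ independent of $n$.

At an atom with $|u|>1$, the norm $|\Theta|$ is multiplied by at most $\Lambda(u)=1+\mathrm{Lip}(\sigma)|u|+K(u)$. Define
$$
\mathcal E_t=\exp\Big(-\int_0^t(k_s+C)\,\di s\Big)\prod\Lambda(u)^{-2},
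$$
where the product is over the atoms of $N^\rho$ with $|u|>1$ up to time $t$. This process is non-increasing and does not depend on $n$, and $\mathcal E_T>0$ a.s. Let $\tau_R$ be the first time at which $|X|>R$. Then, for $t\le T$,
$$
\mathcal E_{t\wedge\tau_R}|\Theta_{t\wedge\tau_R}|^2\le|x_n-x|^2+T(1+R^2)\eps_n+m_t,
$$
where $m$ is a local martingale with $m_0=0$. The right-hand side is a non-negative local martingale, and hence a supermartingale. Therefore
$$
\Pp\Big(\mathcal E_T\sup_{t\le T}|\Theta_t|^2\ge\delta\Big)\le\Pp(\tau_R\le T)+\frac{|x_n-x|^2+T(1+R^2)\eps_n}{\delta}.
$$
Letting $n\to\infty$ and then $R\to\infty$ completes the proof. \qed

\end{document}
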